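\documentclass{amsart}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\arr}{\xrightarrow}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Half exact coherent functors and complexes of projectives}
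\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every half exact coherent functor on an abelian category with enough projectives is a direct summand of a cohomology functor of a complex of projectives. This answers a question of Hartshorne. For finitely presented modules over a right coherent ring $A$, the only obstruction to being such a cohomology functor is a class in $K_{-1}(A)$, and every class occurs. We also show that a $\delta$-functor with coherent terms arises from a single complex, unique up to homotopy, as soon as one of its terms arises from a complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An additive functor $F$ from an abelian category $\ca$ to abelian groups is \emph{coherent} if it is the cokernel of a morphism $\ca(Y,-)\to\ca(X,-)$. It is \emph{half exact} if $F(M')\to F(M)\to F(M'')$ is exact whenever $0\to M'\to M\to M''\to 0$ is. Coherent functors were introduced by Auslander \cite{Auslander1966}, and they enter Algebraic Geometry through cohomology and base change \cite{Hartshorne,Hall}. If $V$ is a proper scheme over a commutative noetherian ring $A$ and $\mathcal{F}$ is a coherent sheaf on $V$ which is flat over $A$, then Grothendieck showed that the functors $M\mapsto H^n(V,\mathcal{F}\otimes_AM)$ are computed by a complex of finitely generated projective modules \cite{EGA}. In particular, they are coherent and half exact.

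Hartshorne \cite{Hartshorne} studied how far these two properties characterize the functors given by complexes, for finitely generated modules over a commutative noetherian ring. He proved that they do so over a discrete valuation ring, found that they do not in general, and asked whether a half exact coherent functor is always a direct summand of a functor given by a complex. Banda \cite{Banda} extended the positive result to Dedekind domains. For the category of all modules over a hereditary ring, the half exact coherent functors were described by Martsinkovsky \cite{Martsinkovsky2024}. Without restrictions on the ring, the known case is that of the functors of defect zero, which Auslander identified with the direct summands of the functors $\Ext^1(N,-)$ \cite[Proposition 4.3]{Auslander1966}. Whether such a summand is again an $\Ext^1$ is studied in \cite{Freyd,Auslander1969,Martsinkovsky2013}.

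To state the problem in the generality in which we solve it, suppose that $\ca$ has enough projectives. For a complex of projective objects
\[P:\quad\cdots\to P_{n+1}\arr{d_{n+1}}P_n\arr{d_n}P_{n-1}\to\cdots\]
put $H^n_P=H^n\ca(P,-)$.

\begin{definition}
A functor \emph{arises from a complex} if it is isomorphic to some $H^n_P$. A $\delta$-functor $(T^n)_{n\in\Z}$ \emph{arises from a complex} if it is isomorphic, compatibly with the connecting maps, to some $H_P=(H^n_P)_{n\in\Z}$.
\end{definition}

When $\ca$ is the category of finitely generated modules over a commutative noetherian ring, we have $\Hom_A(P,M)=P^*\otimes_AM$. So the functors $H^n_P$ are exactly the functors $H_i(L\otimes_A-)$ considered by Hartshorne.

Our aim is to determine which functors and which $\delta$-functors arise from complexes. In Section \ref{summands} we answer Hartshorne's question affirmatively (Theorem \ref{main summand}). In Section \ref{itself} we show that a half exact coherent functor arises from a complex exactly when a certain idempotent of the stable category of $\ca$ splits (Theorem \ref{main idempotent}). In Section \ref{modules} the category consists of the finitely presented modules over a right coherent ring $A$. The condition then becomes the vanishing of a class $\omega(F)\in K_{-1}(A)$, and all classes occur (Theorem \ref{main obstruction}). As a consequence, the theorems of Hartshorne and Banda hold over every regular ring and every henselian noetherian local ring, in any dimension. Section \ref{delta} gives an abstract form of Grothendieck's theorem. A $\delta$-functor with coherent terms arises from a complex as soon as one term does, for instance when one term is zero, and it determines the complex up to homotopy (Theorem \ref{main delta}). The last section contains examples.

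From now on $\ca$ is an abelian category with enough projectives, and $\ul{\ca}$ is its quotient by the morphisms which factor through a projective object. Functors on $\ca$ are additive and covariant. For $u:X\to M$ and $x\in F(X)$ we write $u\cdot x$ for $F(u)(x)$. For $f:X\to Y$ we denote by $F_f$ the cokernel of $\ca(f,-)$. By Yoneda's lemma, an isomorphism $F_f\cong F$ amounts to an element $x\in F(X)$ such that:
\begin{enumerate}[i)]
\item every element of every $F(M)$ has the form $u\cdot x$ (we say that $x$ \emph{generates} $F$);
\item $u\cdot x=0$ if and only if $u$ factors through $f$.
\end{enumerate}
We then call $(x,f)$ a \emph{presentation} of $F$, and we call it \emph{special} when $Y$ is projective. For a complex of projectives $P$ we put $X_n=\cok(d_{n+1})$ and $K_n=\im(d_{n+1})$. Thus there are exact sequences
\begin{equation}\label{pieces}
0\to K_n\arr{\iota_n}P_n\arr{\pi_n}X_n\to 0
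\end{equation}
and epimorphisms $p_n:X_{n+1}\to K_n$. With $\varphi_{n+1}=\iota_np_n$ we have $d_n=\varphi_n\pi_n$.

\section{Half exact functors as direct summands}\label{summands}

We first express in terms of presentations what it means to arise from a complex.

\begin{lemma}\label{special}
A functor arises from a complex if and only if it has a special presentation. More precisely, $([\pi_n],\varphi_n)$ is a presentation of $H^n_P$.
\end{lemma}
\begin{proof}
The $n$-cocycles of $\ca(P,M)$ are the morphisms $u\pi_n$ with $u:X_n\to M$. Such a cocycle is a coboundary exactly when $u$ factors through $\varphi_n$. Conversely, let $f:X\to Y$ with $Y$ projective. Splicing a projective resolution of $X$ with $f$ gives a complex $\cdots\to P_1\to P_0\to Y\to 0$ for which $H^0_P\cong F_f$.
\end{proof}

For finitely presented modules one may enlarge $Y$ to a free module and take a free resolution of $X$. So it makes no difference here whether the complexes consist of free or of projective modules.

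The next lemma lets us glue elements of a half exact functor.

\begin{lemma}\label{gluing}
Let $F$ be half exact, and consider a cartesian square
\[\xymatrix{W\ar[r]^{g}\ar[d]_{h} & X\ar[d]^{f}\\ Z\ar[r]_{p} & Y}\]
in which $p$ is an epimorphism. If $x\in F(X)$ and $z\in F(Z)$ satisfy $f\cdot x=p\cdot z$, then there is $w\in F(W)$ with $g\cdot w=x$ and $h\cdot w=z$.
\end{lemma}
\begin{proof}
Apply $F$ to the exact sequence $0\to W\to X\oplus Z\arr{[f\ -p]}Y\to 0$.
\end{proof}

When $Z$ is projective, this is the square which defines the left triangles of $\ul{\ca}$ \cite{BeligiannisMarmaridis} and detects its monomorphisms \cite[Proposition 1]{NicolasSaorin}. It also detects half exactness.

\begin{theorem}\label{main summand}
Let $f:X\to Y$ be a morphism, let $p:Z\to Y$ be an epimorphism with $Z$ projective, and form the cartesian square above. The following are equivalent:
\begin{enumerate}[1)]
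\item $F_f$ is half exact.
\item The morphism $s:F_f\to F_h$, $[u]\mapsto[ug]$, is a section.
\item $F_f$ is a direct summand of a functor which arises from a complex.
\end{enumerate}
\end{theorem}
\begin{proof}
The morphism $s$ is well defined because $fg=ph$.

$1)\Rightarrow 2)$ Let $x=[1_X]\in F_f(X)$. Since $f\cdot x=0$, Lemma \ref{gluing} gives $w\in F_f(W)$ with $g\cdot w=x$ and $h\cdot w=0$. By the second equality, $[v]\mapsto v\cdot w$ defines a morphism $r:F_h\to F_f$. By the first, $rs[u]=ug\cdot w=u\cdot x=[u]$.

$2)\Rightarrow 3)$ The target of $h$ is projective, so Lemma \ref{special} applies to $F_h$.

$3)\Rightarrow 1)$ Each $H^n_P$ is half exact, and half exactness passes to direct summands.
\end{proof}

A direct summand of a coherent functor is the cokernel of an endomorphism of it, and hence is coherent. So the half exact coherent functors are precisely the direct summands of the functors $H^n_P$.

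\section{When the functor itself arises from a complex}\label{itself}

For a coherent functor $F$, let $\ol{F}(M)$ be the set of elements of $F(M)$ which are killed by some monomorphism $M\to E$. When $\ca$ has enough injectives, this is the injective stabilization of Auslander and Bridger \cite{AuslanderBridger}. We shall see that $\ol{F}$ alone decides whether a half exact $F$ arises from a complex.

\begin{lemma}\label{bar}
Let $(x,f)$ be a presentation of $F$ and write $f=\iota c$, with $c$ an epimorphism and $\iota$ a monomorphism. Then $\ol{F}$ is a subfunctor of $F$ with presentation $(c\cdot x,\iota)$. If $(x,f)$ is special, then $\ol{F}\cong\Ext^1(\cok(f),-)$.
\end{lemma}
\begin{proof}
If a monomorphism $j$ kills $u\cdot x$, then $ju$ factors through $f$. So $u$ vanishes on $\ker(f)$ and factors through $c$. Conversely, $vc\cdot x$ is killed by the pushout of $\iota$ along $v$, which is a monomorphism. Hence $\ol{F}$ is the subfunctor generated by $c\cdot x$. Moreover $vc\cdot x=0$ if and only if $vc$ factors through $\iota c$, that is, if and only if $v$ factors through $\iota$. Finally, $F_\iota\cong\Ext^1(\cok(\iota),-)$ when the target of $\iota$ is projective.
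\end{proof}

Morphisms of functors preserve these subfunctors, so $\ol{F\oplus G}=\ol{F}\oplus\ol{G}$. The following result will be used again for $\delta$-functors.

\begin{proposition}\label{lifting}
Let $F$ be half exact and coherent. Suppose that $(y,\iota)$ is a presentation of $\ol{F}$ in which $\iota:K\to Q$ is a monomorphism. Then there are an epimorphism $p:X\to K$ and an element $x\in F(X)$ such that $p\cdot x=y$ and $(x,\iota p)$ is a presentation of $F$.
\end{proposition}
\begin{proof}
Take any presentation $(z,f)$ of $F$, with $z\in F(Z)$. Let $k:H\to Z$ be the kernel of $f$ and let $c:Z\to\im(f)$ be the projection. Since $c\cdot z$ lies in $\ol{F}$, we have $c\cdot z=g\cdot y$ for some $g:K\to\im(f)$. Pulling back along $g$ gives a commutative diagram with exact rows
\[\xymatrix{0\ar[r] & H\ar[r]^{k'}\ar@{=}[d] & X\ar[r]^{p}\ar[d]^{q} & K\ar[r]\ar[d]^{g} & 0\\
0\ar[r] & H\ar[r]_{k} & Z\ar[r]_-{c} & \im(f)\ar[r] & 0.}\]
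By Lemma \ref{gluing} there is $x\in F(X)$ with $p\cdot x=y$ and $q\cdot x=z$. The second equality shows that $x$ generates $F$. The first shows that $\iota p\cdot x=0$.

Choose $v:Z\to X$ with $v\cdot z=x$. Both $1_Z-qv$ and $\iota pv$ kill $z$, so both factor through $f$ and vanish on $H$. Thus $qvk=k$ and $pvk=0$, which means that $vk=k'$.

Now let $u\cdot x=0$. Then $uv$ kills $z$, so $uk'=uvk=0$ and $u=u'p$ for some $u'$. As $u'\cdot y=u\cdot x=0$, the morphism $u'$ factors through $\iota$. Hence $u$ factors through $\iota p$.
\end{proof}

We need two classical facts about $\ul{\ca}$. The first is due to Hilton and Rees \cite{HiltonRees}.

\begin{lemma}\label{HR}
The contravariant functor $N\mapsto\Ext^1(N,-)$ is fully faithful on $\ul{\ca}$.
\end{lemma}
\begin{proof}
Let $0\to K\to Q\to N\to 0$ be exact with $Q$ projective. Morphisms $\Ext^1(N,-)\to G$ correspond to elements of the kernel of $G(K)\to G(Q)$. For $G=\Ext^1(N',-)$, the connecting map identifies this kernel with the cokernel of $\ca(N',Q)\to\ca(N',N)$, which is $\ul{\ca}(N',N)$.
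\end{proof}

The second is Freyd's splitting argument \cite{Freyd}. We give the proof because we shall use the construction.

\begin{lemma}\label{splitting}
\begin{enumerate}[a)]
\item Let $r:X\to Y$ and $s:Y\to X$ satisfy $rs=1$ in $\ul{\ca}$, and let $p:Q\to Y$ be an epimorphism with $Q$ projective. Then $X\oplus Q\cong Y\oplus M$ in $\ca$, for an object $M$ through which the idempotent $1-sr$ splits in $\ul{\ca}$. If $r$ is invertible in $\ul{\ca}$, then $M$ is projective.
\item If $\ca$ has countable coproducts, then idempotents split in $\ul{\ca}$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) We have $1-rs=pt$ for some $t$, so $[r\ p]:X\oplus Q\to Y$ has a section with components $s$ and $t$. Let $M$ be the kernel of $[r\ p]$. The corresponding projection of $X\oplus Q$ onto $M$ becomes $1-sr$ in $\ul{\ca}$. If $r$ is invertible there, then $M$ is zero in $\ul{\ca}$, and so it is projective.

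b) Let $e$ be an idempotent of $N$ in $\ul{\ca}$. A representative of $e$ acts diagonally on $X=\bigoplus_{i\geq 0}N$ and gives an idempotent of $X$ in $\ul{\ca}$, also denoted by $e$. It commutes with the right shift $\sigma$ and the left shift $\tau$. Put $r=e\tau+1-e$ and $s=e\sigma+1-e$. In $\ul{\ca}$ we have $rs=1$, while $1-sr=e(1-\sigma\tau)$ is $e$ on the first copy of $N$ and zero on the others. This idempotent splits by a), and therefore so does $e$, through the same object.
\end{proof}

We can now give the criterion.

\begin{theorem}\label{main idempotent}
Let $F$ be a half exact coherent functor. There are an object $N$ and an idempotent $e\in\ul{\ca}(N,N)$ such that $\ol{F}$ is isomorphic to the image of $\Ext^1(e,-)$. For any such pair, the following are equivalent:
\begin{enumerate}[1)]
\item $F$ arises from a complex.
\item $\ol{F}\cong\Ext^1(N',-)$ for some object $N'$.
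\item $e$ splits in $\ul{\ca}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main summand} and Lemma \ref{bar}, $\ol{F}$ is a direct summand of some $\Ext^1(N,-)$. Lemma \ref{HR} provides $e$ and gives $2)\Leftrightarrow 3)$.

$1)\Rightarrow 2)$ follows from Lemmas \ref{special} and \ref{bar}.

$2)\Rightarrow 1)$ Choose an exact sequence $0\to K\arr{\iota}Q\to N'\to 0$ with $Q$ projective. Then $\ol{F}\cong F_\iota$, and Proposition \ref{lifting} yields a special presentation of $F$.
\end{proof}

\begin{corollary}\label{complete}
All half exact coherent functors on $\ca$ arise from complexes if and only if idempotents split in $\ul{\ca}$. This holds whenever $\ca$ has countable coproducts, in particular for the category of all modules over any ring.
\end{corollary}
\begin{proof}
For each idempotent $e$ of $\ul{\ca}$, the image $F$ of $\Ext^1(e,-)$ is half exact and coherent, and $\ol{F}=F$. Now apply Theorem \ref{main idempotent} and Lemma \ref{splitting}.
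\end{proof}

\section{When $\ca$ consists of finitely presented modules}\label{modules}

In this section $A$ is a right coherent ring and $\ca=\fp A$ is the category of finitely presented right modules. A morphism from a finitely presented module which factors through a projective module factors through a finitely generated free one. Hence $\ul{\fp}\,A$ is a full subcategory of the stable category $\ul{\Mod}\,A$ of all modules. Modules which are isomorphic in the latter will be called \emph{stably isomorphic}.

Let $\cq$ be the quotient of $\Mod A$ by the morphisms which factor through a finitely presented module. Let $\cc\subseteq\cq$ be the full subcategory of countably generated projective modules, and let $\cc^\natural$ be its idempotent completion. A morphism between projective modules vanishes in $\cq$ exactly when its image is contained in a finitely generated submodule. We use the following description of Bass's negative $K$-group \cite[\S 3.3.1]{Drinfeld}:
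\[K_{-1}(A)=K_0(\cc^\natural),\]
where $K_0$ is taken with respect to direct sums.

Call a module \emph{almost projective} if it is a direct summand of $N\oplus L$, with $N$ finitely presented and $L$ free of countable rank. In $\cq$ such a module $M$ is a retract of $L$. So it defines an object of $\cc^\natural$ and a class $[M]\in K_{-1}(A)$. The class is additive and vanishes on finitely presented modules. It also vanishes on a countably generated projective module $Q$, since $Q\oplus Q^{(\mathbf{N})}\cong Q^{(\mathbf{N})}$. By Lemma \ref{splitting}a), stably isomorphic almost projective modules have the same class.

The notion, in a slightly more general form, and its connection with $K_{-1}$ are due to Drinfeld \cite[\S\S 3--4]{Drinfeld}. We prove the version that we need. For Gorenstein rings, a related link between $K_{-1}$ and the idempotents of the singularity category appears in \cite[Example A.20]{AGH}.

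\begin{proposition}\label{almost}
\begin{enumerate}[a)]
\item An almost projective module $M$ is stably isomorphic to a finitely presented module if and only if $[M]=0$.
\item Every element of $K_{-1}(A)$ is the class of an almost projective module.
\end{enumerate}
\end{proposition}
\begin{proof}
a) We have just seen that the condition is necessary. Suppose that $[M]=0$. Then $M\oplus Z\cong Z$ in $\cc^\natural$ for some $Z$. Adding a complement of $Z$, we find a free module $L$ of countable rank such that $M'=M\oplus L$ is isomorphic to $L$ in $\cq$. So there are $a:L\to M'$ and $b:M'\to L$ such that the images of $1-ba$ and $1-ab$ lie in finitely generated submodules.

Write $L=L'\oplus L''$, where both summands are free and $L'$ has finite rank and contains the image of $1-ba$. The composite of $ba|_{L''}$ with the projection onto $L''$ is the identity. Hence $M'\cong L''\oplus N'$, where $N'=M'/a(L'')$. Since $M'=(1-ab)(M')+a(L')+a(L'')$, the module $N'$ is finitely generated. It is also almost projective. It is therefore a direct summand of the sum of a finitely presented module and a free module of finite rank. So $N'$ is finitely presented, and it is stably isomorphic to $M$.

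b) Complementary summands of a free module of countable rank have opposite classes. Hence every element of $K_0(\cc^\natural)$ is the class of a single object $(L,\varepsilon)$. Here $L$ is free of countable rank and $\varepsilon$ is an endomorphism of $L$ such that the image of $\varepsilon-\varepsilon^2$ lies in a finitely generated submodule $U$. Put
\[M=L/\bigl((1-\varepsilon)L+U\bigr),\qquad E=L/(U+\varepsilon U).\]
The submodule $U+\varepsilon U$ lies in the span of finitely many basis elements. So $E$ is the sum of a finitely presented module and a free one, and $L\to E$ is invertible in $\cq$. The identity of $L$ induces a morphism $b:E\to M$, and $\varepsilon$ induces a morphism $a:M\to E$. We have $ba=1_M$, and $ab$ is induced by $\varepsilon$. Thus $M$ is almost projective and is isomorphic to $(L,\varepsilon)$ in $\cc^\natural$.
\end{proof}

\begin{lemma}\label{module of F}
For every half exact coherent functor $F$ on $\fp A$ there is an almost projective module $M$, unique up to stable isomorphism, such that $\ol{F}$ is isomorphic to the restriction of $\Ext^1_A(M,-)$ to $\fp A$.
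\end{lemma}
\begin{proof}
Take $N$ and $e$ as in Theorem \ref{main idempotent}. By Lemma \ref{splitting}b), $e$ splits in $\ul{\Mod}\,A$ through a module $M$. The construction gives a countably generated $M$, since the projective module used in it may be taken countably generated. As $M$ is a retract of $N$ in $\ul{\Mod}\,A$, Lemma \ref{splitting}a) shows that it is almost projective. The image of $\Ext^1_A(e,-)$ is $\Ext^1_A(M,-)$, which proves existence.

The functor $M\mapsto\Ext^1_A(M,-)|_{\fp A}$ is defined on $\ul{\Mod}\,A$. By Lemma \ref{HR} it is fully faithful on finitely presented modules, hence also on their retracts. This proves uniqueness.
\end{proof}

\begin{definition}
With $F$ and $M$ as in Lemma \ref{module of F}, the \emph{obstruction class} of $F$ is $\omega(F)=[M]\in K_{-1}(A)$.
\end{definition}

\begin{theorem}\label{main obstruction}
Let $A$ be a right coherent ring and let $F$, $G$ be half exact coherent functors on $\fp A$.
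\begin{enumerate}[a)]
\item $F$ arises from a complex if and only if $\omega(F)=0$.
\item $\omega(F\oplus G)=\omega(F)+\omega(G)$.
\item $\omega(F)=\omega(G)$ if and only if $F\oplus H\cong G\oplus H'$ for some functors $H$, $H'$ which arise from complexes.
\item Every element of $K_{-1}(A)$ is the obstruction class of a half exact coherent functor.
\end{enumerate}
\end{theorem}
\begin{proof}
a) By Theorem \ref{main idempotent} and Lemma \ref{module of F}, $F$ arises from a complex exactly when $M$ is stably isomorphic to a finitely presented module. Apply Proposition \ref{almost}a).

b) This follows from $\ol{F\oplus G}=\ol{F}\oplus\ol{G}$.

c) The condition is sufficient by a) and b). Conversely, by Theorem \ref{main summand} there is $F'$ such that $H'=F\oplus F'$ arises from a complex. If $\omega(F)=\omega(G)$, then $H=G\oplus F'$ has class zero, so it arises from a complex too. Clearly $F\oplus H\cong G\oplus H'$.

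d) By Proposition \ref{almost}b), the given element is $[M]$ for a direct summand $M$ of some $N\oplus L$. The restriction $F$ of $\Ext^1_A(M,-)$ to $\fp A$ is a direct summand of $\Ext^1_A(N,-)$. So it is half exact and coherent, and $\ol{F}=F$. Hence $\omega(F)=[M]$.
\end{proof}

Let $A\to A'$ be a homomorphism of commutative noetherian rings. Morphisms of coherent functors lift to presentations, so the rule $F_f\mapsto F_{f\otimes A'}$ defines an additive base change functor $F\mapsto F_{A'}$.

\begin{corollary}\label{local}
Let $F$ be a half exact coherent functor over a commutative noetherian ring $A$. There is a Nisnevich covering $\Spec A'\to\Spec A$ such that $F_{A'}$ arises from a complex.
\end{corollary}
\begin{proof}
Every element of $K_{-1}(A)$ vanishes on some Nisnevich covering \cite[\S 3.4]{Drinfeld}. Choose one on which $\omega(F)$ vanishes. Base change preserves special presentations, so $F_{A'}$ is half exact by Theorem \ref{main summand}. Since $A'$ is flat over $A$, Lemma \ref{bar} gives $\ol{F_{A'}}\cong(\ol{F})_{A'}$. With $e$ and $M$ as in the proof of Lemma \ref{module of F}, this functor is the image of $\Ext^1_{A'}(e\otimes A',-)$, and $e\otimes A'$ splits through $M\otimes_AA'$. So $\omega(F_{A'})=[M\otimes_AA']=0$.
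\end{proof}

\section{Coherent $\delta$-functors}\label{delta}

We return to an arbitrary abelian category $\ca$ with enough projectives. A \emph{$\delta$-functor} is a family $T=(T^n)_{n\in\Z}$ of functors, with natural connecting maps $\delta:T^n(M'')\to T^{n+1}(M')$ which turn each exact sequence $0\to M'\to M\to M''\to 0$ into a long exact sequence. The usual cohomological and homological $\delta$-functors are those which vanish for $n<0$ and for $n>0$, respectively. We call $T$ \emph{coherent} if all its terms are. The connecting maps of $H_P$ come from the differential $u\mapsto ud$ of $\ca(P,M)$.

Knowing that each term of $T$ arises from a complex does not by itself give one complex for all the terms, nor the right connecting maps. The first lemma says what compatibility is needed.

\begin{lemma}\label{morphisms}
Morphisms of $\delta$-functors $\theta:H_P\to T$ correspond, by $x_n=\theta^n[\pi_n]$, to families $x_n\in T^n(X_n)$ such that
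\begin{equation}\label{compatible}
\delta(x_n)=p_n\cdot x_{n+1}\quad\text{for all }n,
\end{equation}
where $\delta$ belongs to the sequence \eqref{pieces}. The morphism $\theta$ is invertible if and only if $(x_n,\varphi_n)$ is a presentation of $T^n$ for every $n$.
\end{lemma}
\begin{proof}
In $H_P$ we have $\delta[\pi_n]=[p_n\pi_{n+1}]$, so \eqref{compatible} is necessary. Suppose that it holds. Then $\varphi_{n+1}\cdot x_{n+1}=\iota_n\cdot\delta(x_n)=0$. By Lemma \ref{special}, the rule $[u\pi_n]\mapsto u\cdot x_n$ defines $\theta^n$. Given an exact sequence $0\to M'\to M\to M''\to 0$ and $u:X_n\to M''$, extend $u$ to a morphism from \eqref{pieces} to that sequence, with first component $u':K_n\to M'$. By naturality,
\[\theta^{n+1}\delta[u\pi_n]=\theta^{n+1}[u'p_n\pi_{n+1}]=u'p_n\cdot x_{n+1}=u'\cdot\delta(x_n)=\delta(u\cdot x_n).\]
So $\theta$ commutes with $\delta$. The last assertion follows from Lemma \ref{special}.
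\end{proof}

The next two propositions carry a special presentation one degree up and one degree down.

\begin{proposition}\label{up}
Let $T$ be a coherent $\delta$-functor and let $(x,\varphi)$ be a special presentation of $T^n$, with $x\in T^n(X)$. Let $0\to K\arr{\iota}Q\to X\to 0$ be exact with $Q$ projective. Then there are an epimorphism $p:X'\to K$ and $x'\in T^{n+1}(X')$ such that $p\cdot x'=\delta(x)$ and $(x',\iota p)$ is a presentation of $T^{n+1}$.
\end{proposition}
\begin{proof}
By Proposition \ref{lifting}, it suffices to show that $(\delta(x),\iota)$ is a presentation of $\ol{T^{n+1}}$. Certainly $\iota\cdot\delta(x)=0$.

Let $t\in T^{n+1}(M)$ be killed by a monomorphism $M\to E$. Then $t=\delta(u\cdot x)$ for some $u:X\to E/M$. Extending $u$ to a morphism of short exact sequences, we get $u':K\to M$ with $t=u'\cdot\delta(x)$. So $\delta(x)$ generates $\ol{T^{n+1}}$.

Now let $g:K\to M$ kill $\delta(x)$, and let $0\to M\to E\arr{\rho}X\to 0$ be the pushout along $g$. Its connecting map sends $x$ to $g\cdot\delta(x)=0$. As $x$ generates $T^n$, we have $x=\rho v\cdot x$ for some $v:X\to E$. Hence $1_X-\rho v=h\varphi$ for some $h$. The source of $h$ is projective, so $h=\rho h'$, and $v+h'\varphi$ is a section of $\rho$. The pushout thus splits, which means that $g$ factors through $\iota$.
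\end{proof}

\begin{proposition}\label{down}
Let $T$ be a coherent $\delta$-functor and let $(x,\varphi)$ be a special presentation of $T^n$, with $\varphi:X\to Q$. Put $K=\im(\varphi)$ and $N=\cok(\varphi)$, and let $p:X\to K$ be the projection. Then there are a projective object $R$ and a special presentation $(x',\varphi')$ of $T^{n-1}$, with $x'\in T^{n-1}(N\oplus R)$, such that $\delta(x')=p\cdot x$ for the sequence
\begin{equation}\label{enlarged}
0\to K\arr{\iota}Q\oplus R\arr{\pi}N\oplus R\to 0.
\end{equation}
\end{proposition}
\begin{proof}
We first find $x'$. Since $\varphi\cdot x=0$, there is $a\in T^{n-1}(N)$ with $\delta(a)=p\cdot x$ for the sequence $0\to K\to Q\to N\to 0$. Take a presentation $(z,f)$ of $T^{n-1}$, with $z\in T^{n-1}(Z)$, and an exact sequence $0\to W\arr{j}R\arr{\rho}Z\to 0$ with $R$ projective. Write $\delta(z)=u\cdot x$, where $u:X\to W$. Then $ju\cdot x=0$, so $ju=h\varphi$ for some $h:Q\to R$. This $h$ induces a commutative diagram
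\[\xymatrix{0\ar[r] & K\ar[r]\ar[d]^{h'} & Q\ar[r]\ar[d]^{h} & N\ar[r]\ar[d]^{h''} & 0\\
0\ar[r] & W\ar[r]_{j} & R\ar[r]_{\rho} & Z\ar[r] & 0}\]
with $h'p=u$. Thus $\delta(h''\cdot a)=h'p\cdot x=\delta(z)$, and so $z=h''\cdot a+\rho\cdot b$ for some $b\in T^{n-1}(R)$. Put $X'=N\oplus R$ and $x'=(a,b)$. Then $\delta(x')=p\cdot x$ for the sequence \eqref{enlarged}. Also $z=w\cdot x'$ with $w=[h''\ \rho]$, so $x'$ generates $T^{n-1}$.

Choose $v$ with $x'=v\cdot z$, and let $f':X'\to Y$ be the morphism with components $1-vw$ and $fw$. It kills $x'$. If $t\cdot x'=0$, then $tv$ factors through $f$, and so $t=t(1-vw)+tvw$ factors through $f'$. Hence $(x',f')$ is a presentation of $T^{n-1}$.

It remains to make this presentation special. Take an exact sequence $0\to V\arr{i}Q'\arr{q}Y\to 0$ with $Q'$ projective. Extend $f'$ to a morphism from \eqref{enlarged} to this sequence, with components $g':K\to V$ and $g:Q\oplus R\to Q'$. We have
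\[g'p\cdot x=g'\cdot\delta(x')=\delta(f'\cdot x')=0.\]
So $g'p$ factors through $\varphi$, and therefore $g'=l\iota$ for some $l:Q\oplus R\to V$. Then $g-il$ vanishes on $K$. So $g-il=\psi\pi$ for some $\psi:X'\to Q'$, and $q\psi=f'$. Now $q$ kills $\psi\cdot x'$. Since $T^{n-1}$ is half exact and generated by $x'$, we get $\psi\cdot x'=i\mu\cdot x'$ for some $\mu:X'\to V$. The morphism $\varphi'=\psi-i\mu$ kills $x'$, and $f'=q\varphi'$ factors through it. Hence $(x',\varphi')$ is a special presentation.
\end{proof}

For uniqueness we need one more result.

\begin{proposition}\label{full}
Let $P$ and $Q$ be complexes of projectives. Every morphism of $\delta$-functors $\theta:H_P\to H_Q$ is induced by a chain map $f:Q\to P$. If $\theta$ is invertible, then $f$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
The notation of \eqref{pieces} refers to $P$, and $\partial$ denotes the differential of $Q$. Represent $\theta^n[\pi_n]$ by a cocycle $c_n:Q_n\to X_n$, and choose $g_n:Q_n\to P_n$ with $\pi_ng_n=c_n$. Then $g_n\partial=\iota_nb_n$ for some $b_n:Q_{n+1}\to K_n$, and $\delta[c_n]=[b_n]$. By \eqref{compatible} there is $t_n:Q_n\to K_n$ with $b_n-p_nc_{n+1}=t_n\partial$. Put $f_n=g_n-\iota_nt_n$. Then $\pi_nf_n=c_n$ for all $n$, and
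\[f_n\partial=\iota_np_nc_{n+1}=\iota_np_n\pi_{n+1}f_{n+1}=d_{n+1}f_{n+1}.\]
So $f$ is a chain map, and it induces $\theta$ by Lemma \ref{morphisms}.

If $\theta$ is invertible, the cone $C$ of $f$ satisfies $H_C=0$. By Lemma \ref{special}, all the morphisms $\varphi_n$ of $C$ are then sections. So $C$ is split exact, and $f$ is a homotopy equivalence.
\end{proof}

We now assemble these results.

\begin{theorem}\label{main delta}
Let $\ca$ be an abelian category with enough projectives. For a $\delta$-functor $T$ on $\ca$, the following are equivalent:
\begin{enumerate}[1)]
\item $T$ arises from a complex.
\item $T$ is coherent and some $T^n$ arises from a complex.
\end{enumerate}
If $\ca=\fp A$ for a right coherent ring $A$, they are also equivalent to:
\begin{enumerate}[1)]
\setcounter{enumi}{2}
\item $T$ is coherent and $\omega(T^n)=0$ for some $n$.
\end{enumerate}
When these conditions hold, the complex is unique up to homotopy equivalence.
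\end{theorem}
\begin{proof}
$1)\Rightarrow 2)$ follows from Lemma \ref{special}, $2)\Leftrightarrow 3)$ from Theorem \ref{main obstruction}, and uniqueness from Proposition \ref{full}.

$2)\Rightarrow 1)$ After reindexing, $T^0$ has a special presentation $(x_0,\varphi_0)$, with $\varphi_0:X_0\to P_{-1}$. Suppose that a special presentation $(x_n,\varphi_n)$ of $T^n$ has been constructed for some $n\geq 0$. Choose an exact sequence \eqref{pieces} with $P_n$ projective. Proposition \ref{up} gives an epimorphism $p_n:X_{n+1}\to K_n$ and a special presentation $(x_{n+1},\iota_np_n)$ of $T^{n+1}$, with $\delta(x_n)=p_n\cdot x_{n+1}$.

Suppose next that $(x_n,\varphi_n)$ has been constructed for some $n\leq 0$, with $\varphi_n:X_n\to P_{n-1}$. Apply Proposition \ref{down} and replace $P_{n-1}$ by $P_{n-1}\oplus R$, letting $\varphi_n$ have component zero in $R$. The pair $(x_n,\varphi_n)$ is still a special presentation. With $X_{n-1}=\cok(\varphi_n)$ we obtain a special presentation $(x_{n-1},\varphi_{n-1})$ of $T^{n-1}$ such that $\delta(x_{n-1})=p_{n-1}\cdot x_n$.

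Each $P_n$ is modified at most once, so all the data are defined for every $n\in\Z$. The morphisms $d_n=\varphi_n\pi_n$ form a complex $P$ with $\cok(d_{n+1})=X_n$. The elements $x_n$ give an isomorphism $H_P\cong T$ by Lemma \ref{morphisms}.
\end{proof}

The zero functor arises from a complex, so the usual $\delta$-functors are never obstructed.

\begin{corollary}\label{bounded}
A coherent $\delta$-functor with a zero term arises from a complex. If its nonzero terms have degrees in an interval $[a,b]$, with $-\infty\leq a\leq b\leq\infty$, the complex can be taken to be concentrated in that interval.
\end{corollary}
\begin{proof}
By the theorem, $T\cong H_P$. Whenever $T^n=0$, the morphism $\varphi_n$ is a section, so $X_n$ and $X_{n-1}$ are projective. If $b$ is finite, the complex $\cdots\to P_{b+1}\to K_b\to 0$ is therefore split exact and is a direct summand of $P$. We remove it. If $a$ is finite, then $K_{a-1}$ is a direct summand of $P_{a-1}$, so $P_a\to K_{a-1}$ splits. Hence $0\to K_{a-1}\to P_{a-1}\to P_{a-2}\to\cdots$, starting in degree $a$, is a split exact direct summand as well, and we remove it too.
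\end{proof}

\begin{corollary}\label{rings}
For a left and right coherent ring $A$, the following are equivalent:
\begin{enumerate}[1)]
\item $K_{-1}(A)=0$.
\item Every half exact coherent functor on $\fp A$ arises from a complex.
\item Every coherent $\delta$-functor on $\fp A$ arises from a complex.
\end{enumerate}
\end{corollary}
\begin{proof}
$1)\Rightarrow 2)\Rightarrow 3)$ follow from Theorems \ref{main obstruction} and \ref{main delta}.

$3)\Rightarrow 1)$ Let $M$ be an almost projective module, a direct summand of $N\oplus L$. The satellites of the half exact functor $\Ext^1_A(M,-)$ form a $\delta$-functor $T$ on $\Mod A$, with $T^0=\Ext^1_A(M,-)$ \cite[Chapter III]{CartanEilenberg}. Each $T^n$ is a direct summand of the corresponding satellite of $\Ext^1_A(N,-)$. For $n\geq 0$ this satellite is $\Ext^{n+1}_A(N,-)$. The first left satellite is $\ul{\Hom}_A(N,-)\cong\Tor^A_1(-,\Tr N)$, where $\Tr N$ is the transpose of $N$ \cite{AuslanderBridger}. So for $n<0$ we get $\Tor^A_{-n}(-,\Tr N)$. Both $N$ and $\Tr N$ have resolutions by finitely generated projectives, so $T$ restricts to a coherent $\delta$-functor on $\fp A$. By 3) we have $[M]=\omega(T^0)=0$. Proposition \ref{almost}b) now gives $K_{-1}(A)=0$.
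\end{proof}

\section{Examples}\label{examples}

Computations of $K_{-1}$ now translate into statements about functors. We begin with two classes of rings for which there is no obstruction.

\begin{example}
Let $A$ be a noetherian ring over which every finitely generated module has finite projective dimension. Then $K_{-1}(A)=0$ \cite[Chapter XII]{Bass}. So every half exact coherent functor and every coherent $\delta$-functor on $\fp A$ arises from a complex. This applies to all commutative regular rings. For single functors over regular domains of dimension one, it is the result of \cite{Hartshorne,Banda}.
\end{example}

\begin{example}
The same conclusions hold over a commutative noetherian henselian local ring, with no condition on its singularity, since $K_{-1}$ vanishes for such rings \cite[\S 3.4]{Drinfeld}. In particular they hold over complete noetherian local rings.
\end{example}

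The henselian hypothesis cannot be dropped, and the covering in Corollary \ref{local} cannot always be a Zariski covering. For a node this can be checked by hand.

\begin{example}
Let $k$ be a field of characteristic different from $2$, and let $(A,\mathfrak{m})$ be the local ring of the curve $y^2=x^2(1+x)$ at the origin. Let $B$ be its normalization. The conductor is $\mathfrak{m}$, so the stable endomorphism ring of the $A$-module $B$ is $B/\mathfrak{m}=k\times k$. Put $e=(1,0)$ and let $F$ be the image of $\Ext^1_A(e,-)$. We claim that $F^{\oplus m}$ does not arise from a complex for any $m\geq 1$, so that $\omega(F)$ has infinite order.

Otherwise $e^{\oplus m}$ splits through a finitely generated module $N$, by Theorem \ref{main idempotent}. The completion $\widehat{A}$ is reduced with two minimal primes $\mathfrak{p}_1$ and $\mathfrak{p}_2$, and $\widehat{B}=\widehat{A}/\mathfrak{p}_1\times\widehat{A}/\mathfrak{p}_2$. So $\widehat{N}$ is stably isomorphic to $(\widehat{A}/\mathfrak{p}_1)^m$. By Lemma \ref{splitting}a), its ranks at $\mathfrak{p}_1$ and $\mathfrak{p}_2$ differ by $m$. But $A$ is a domain, so both ranks equal the rank of $N$, a contradiction.
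\end{example}

Normality does not remove the obstruction either.

\begin{example}
There are normal surface singularities whose local ring $A$ has $K_{-1}(A)\neq 0$; see \cite[\S 6]{Weibel} and \cite[\S 3.5.4]{Drinfeld}. By Corollary \ref{rings}, such a ring has half exact coherent functors and coherent $\delta$-functors which do not arise from complexes. By Corollary \ref{bounded}, every such $\delta$-functor is nonzero in all degrees.
\end{example}

\end{document}
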